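\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The noise in the circular law by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\UU}{{\mathbb U}}
\newcommand{\ev}{{\mathbf E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
Rider and Vir\'ag proved that $C^1$ linear statistics of the Ginibre
eigenvalues are asymptotically normal, with a variance made of an $H^1$
term on the disk and an $H^{1/2}$ term on the circle. We give a short,
elementary proof under the original hypotheses. Gaussian integration by
parts, together with the fact that the Vandermonde determinant divides
every antisymmetric polynomial, gives an exact identity for monomial
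statistics. In the limit this identity becomes the differential equation
of the Gaussian characteristic function, and Green's formula identifies
both terms of the variance.
\end{abstract}

\section{Introduction}

Let $G_n$ be an $n\times n$ {\em Ginibre matrix}: its entries are
independent centered complex Gaussians of variance $1/n$. By the circular
law, its eigenvalues $z_1,\dots,z_n$ spread evenly over the closed unit
disk $\UU$. The noise in this law is measured by the linear statistics
\[
  X_n(f)=\sum_{j=1}^n f(z_j),\qquad Y_n(f)=X_n(f)-\ev X_n(f).
\]
For independent points, such sums would fluctuate on the scale $\sqrt n$.
Here the simplest one, $X_n(z)=\tr G_n$, has variance $1$ in every
dimension. Rider and Vir\'ag \cite{RV} proved that fluctuations of order
one are the rule, with the limit law predicted by Forrester \cite{For}.

Call a function $f$ on $\CC$ {\em admissible} if it is measurable and
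$|f(z)|\le Ce^{c|z|}$ for some constants $C$ and $c$.

\begin{theorem}[Rider--Vir\'ag]\label{main}
Let $f:\CC\to\R$ be admissible, and $C^1$ in a neighborhood of $\UU$.
Then $Y_n(f)$ converges in distribution to the centered normal law with
variance
\[
  V(f)=\frac1{4\pi}\int_\UU|\nabla f|^2\,d^2z
       +\frac12\sum_{k\in\Z}|k|\,|\hat f(k)|^2,
\]
where $\hat f(k)=\frac1{2\pi}\int_0^{2\pi}f(e^{i\theta})e^{-ik\theta}\,d\theta$.
\end{theorem}

Joint convergence for several test functions follows by linearity. The
Gaussian free field limit for $\log|\det(z-G_n)|$ in \cite{RV} comes from
the case in which $f$ is a logarithmic potential.

The purpose of this note is to prove Theorem \ref{main} using only
Ginibre's formulas for the eigenvalue density and its first two
intensities. The main step is the following identity, valid for every $n$.
If $a\le b$ and $F$ is a smooth function of the eigenvalues with
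derivatives of polynomial growth, then
\begin{equation}\label{key}
  \ev\sum_{j=1}^n z_j^a\Bigl(\bar z_j-\frac1n\partial_j\Bigr)^bF
  \;=\;\ev X_n(z^a\bar z^b)\;\ev F,
  \qquad \partial_j=\frac{\partial}{\partial z_j}.
\end{equation}
With $F=e^{itY_n(f)}$, the first two terms of the binomial expansion give
the central limit theorem for polynomial $f$, including the variance. The
other terms are $O(1/n)$.

\bigskip

{\bf Methods.} The proof in \cite{RV} treats polynomials through the
determinantal cumulant formula and a series of combinatorial identities.
It then reaches $C^1$ functions by an asymptotic analysis of the covariance
of Cauchy kernels. Cumulants are also the tool in the extensions
\cite{AHM11,HW,JS}. A second proof, for smooth $f$, is due to Ameur,
Hedenmalm and Makarov \cite{AHM15}, who adapt Johansson's loop equation
method \cite{Jo}. Their Ward identity contains the two-particle sum
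$\sum_{j\ne k}(v(z_j)-v(z_k))/(z_j-z_k)$, which they control through
estimates for the correlation kernel of a perturbed ensemble. Other routes,
which cover much more general models, use Coulomb energy methods
\cite{LS,BBNY}, local laws and Dyson Brownian motion \cite{CES}, or
Szeg\H{o}-type asymptotics \cite{DL}.

Like a loop equation, (\ref{key}) is an integration by parts. The
difference is that we integrate by parts $b$ times, after which the
derivatives of the Vandermonde determinant add up to a multiple of the
determinant itself. No two-particle term is left to estimate. We also need
no cumulants, no off-diagonal kernel asymptotics, and no separate analysis
of the edge. The price is that the argument is tied to the Gaussian weight
and to the exponent $2$ in the repulsion.

Several ingredients are borrowed. The exchange of $\bar z$ for a derivative
is standard in the theory of the lowest Landau level \cite{GJ}. The
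algebraic fact behind (\ref{key}) is, up to operator ordering, the
$W_\infty$ highest weight condition of Cappelli, Trugenberger and Zemba
\cite[eq.~(3.7)]{CTZ}. Absorbing the Vandermonde factor in order to work in
Gaussian space is also central to the recent spectral gap theorems of
Chafa\"{\i} \cite{Ch} and Suzuki \cite{Su}. Deriving a differential
equation for the characteristic function is a familiar form of Stein's
method; see \cite{PS} for random matrices. The plan of starting with
polynomials is that of \cite{RV}. The Lipschitz variance bound used to go
beyond them is well known \cite{PS,BD,BH}, and Jung and Sato \cite{JS}
already use it, with a localization, to replace the second half of the
argument of \cite{RV} in their $q$-deformed setting. What is new, to our
knowledge, is the use of (\ref{key}) to obtain both normality and the
variance.

Section \ref{sec:facts} collects the classical facts we need. The identity
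(\ref{key}) is proved in Section \ref{sec:ibp} and applied to polynomials
in Section \ref{sec:poly}. Section \ref{sec:conc} completes the proof of
Theorem \ref{main}.

\section{Background on the Ginibre ensemble}\label{sec:facts}

Write $\partial=\frac12(\partial_x-i\partial_y)$ and
$\bar\partial=\frac12(\partial_x+i\partial_y)$, and let
$\|Y\|=(\ev|Y|^2)^{1/2}$ for a random variable $Y$. Put
\[
  d\mu_n(z)=\frac n\pi e^{-n|z|^2}d^2z,\qquad
  \Delta=\prod_{j<k}(z_j-z_k),\qquad
  K_n(z,w)=\sum_{k=0}^{n-1}\frac{(nz\bar w)^k}{k!}.
\]
Ginibre \cite{Gin} showed that the eigenvalues, listed in random order,
have the law
\begin{equation}\label{dens}
  \mathcal Z_n^{-1}\,|\Delta|^2\,d\mu_n^{\otimes n},
\end{equation}
where $\mathcal Z_n$ is a constant. He also showed that their one- and
two-point intensities with respect to $\mu_n$ are $K_n(z,z)$ and
$K_n(z,z)K_n(w,w)-|K_n(z,w)|^2$. Orthogonality of the monomials gives
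$\int|K_n(z,w)|^2d\mu_n(w)=K_n(z,z)$. Hence, for admissible
$h:\CC\to\CC$,
\begin{align}
  \ev X_n(h)&=\int h(z)K_n(z,z)\,d\mu_n(z),\label{mean}\\
  \|Y_n(h)\|^2&=\frac12\iint|h(z)-h(w)|^2|K_n(z,w)|^2\,d\mu_n(z)\,d\mu_n(w)
  \label{var}\\
  &\le 2\,\ev X_n(|h|^2).\label{crude}
\end{align}
These formulas imply the form of the circular law that we use.

\begin{lemma}\label{circ}
Let $h:\CC\to\CC$ be admissible.
\begin{enumerate}
\item[(i)] $X_n(h)/n\to\frac1\pi\int_\UU h\,d^2z$ in $L^2$.
\item[(ii)] If $h$ vanishes on $R\UU$ for some $R>1$, then
$\|Y_n(h)\|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=|z|^2$ and $p_n(z)=e^{-ns}\sum_{k<n}(ns)^k/k!$, so that (\ref{mean})
reads $\ev X_n(h)=\frac n\pi\int hp_n\,d^2z$. The quantity
$|p_n-\mathbf 1_\UU|$ is the sum of $e^{-ns}(ns)^k/k!$ over $k\ge n$ if
$s\le1$, and over $k<n$ if $s>1$. In both cases every term has
$s^k\le s^n$, so
\[
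  |p_n-\mathbf 1_\UU|\le q^n,\qquad\mbox{where } q(z)=se^{1-s}.
\]
Now $q<1$ off the unit circle, and $|h|q$ is integrable. By dominated
convergence, $\ev X_n(h)/n\to\frac1\pi\int_\UU h\,d^2z$. The same statement
for $|h|^2$, with (\ref{crude}), gives $\|Y_n(h)\|^2=O(n)$. This proves (i).

For (ii), note that $q\le\rho:=R^2e^{1-R^2}<1$ outside $R\UU$. So
(\ref{crude}) gives
$\|Y_n(h)\|^2\le\frac{2n}\pi\rho^{n-1}\int|h|^2q\,d^2z\to0$.
\end{proof}

\section{Integration by parts and the Vandermonde determinant}
\label{sec:ibp}

Let $\mathcal T$ be the class of smooth functions $\CC^n\to\CC$ whose
partial derivatives of each order, zero included, grow at most
polynomially. It contains the polynomials and is closed under sums,
products and differentiation.

\begin{lemma}\label{ibp}
The identity (\ref{key}) holds for all integers $0\le a\le b$ and all
$F\in\mathcal T$.
\end{lemma}

\begin{proof}
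For $A,B\in\mathcal T$, the function $\partial_j(ABe^{-n|z_j|^2})$ has
Lebesgue integral zero in $z_j$. Therefore
\[
  \int A\,\Bigl(\bar z_j-\frac1n\partial_j\Bigr)B\;d\mu_n^{\otimes n}
  =\frac1n\int B\,\partial_jA\;d\mu_n^{\otimes n}.
\]
Apply this $b$ times, starting from $A=z_j^a\Delta\bar\Delta$, and sum over
$j$. Since $\partial_j\bar\Delta=0$, formula (\ref{dens}) shows that the
left side of (\ref{key}) equals
\[
  \mathcal Z_n^{-1}\int F\,\bar\Delta\,Q\;d\mu_n^{\otimes n},
  \qquad\mbox{where } Q=n^{-b}\sum_{j=1}^n\partial_j^b\bigl(z_j^a\Delta\bigr).
\]
The operator applied to $\Delta$ here commutes with permutations of the
variables, so $Q$ is an antisymmetric polynomial in $z_1,\dots,z_n$. It
vanishes whenever two variables agree, and is therefore divisible by
$\Delta$. But $a\le b$, so its degree is at most that of $\Delta$. Hence
$Q=\lambda\Delta$ for a constant $\lambda$, possibly zero.

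The left side of (\ref{key}) thus equals $\lambda\,\ev F$ for every
$F\in\mathcal T$. Taking $F=1$ gives $\lambda=\ev X_n(z^a\bar z^b)$.
\end{proof}

\section{Polynomial statistics}\label{sec:poly}

For complex-valued polynomials $g$ and $f$ in $z$ and $\bar z$, define the
bilinear form
\[
  V(g,f)=\frac1{4\pi}\int_\UU(g_xf_x+g_yf_y)\,d^2z
        +\frac12\sum_{k\in\Z}|k|\,\hat g(k)\hat f(-k).
\]
If $f$ is real, then $V(f,f)=V(f)$ and $\overline{V(g,f)}=V(\bar g,f)$. For
the monomials covered by Lemma \ref{ibp}, the two terms combine into one
integral.

\begin{lemma}\label{green}
If $g=z^a\bar z^b$ with $a\le b$, and $f$ is a polynomial in $z$ and
$\bar z$, then
\[
  \frac1\pi\int_\UU\bar\partial g\,\partial f\,d^2z=V(g,f).
\]
\end{lemma}

\begin{proof}
We have
$4\,\bar\partial g\,\partial f=(g_xf_x+g_yf_y)+i(f_xg_y-f_yg_x)$. The first
bracket gives the first term of $V(g,f)$. On the unit circle
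$g=e^{-im\theta}$ with $m=b-a\ge0$, so by Green's formula the second
bracket gives
\[
  \frac i{4\pi}\int_{\partial\UU}f\,dg
  =\frac m{4\pi}\int_0^{2\pi}f(e^{i\theta})e^{-im\theta}\,d\theta
  =\frac m2\hat f(m).
\]
This is the second term of $V(g,f)$.
\end{proof}

\begin{theorem}\label{poly}
If $f$ is a real-valued polynomial in $z$ and $\bar z$, then
$\ev e^{itY_n(f)}\to e^{-t^2V(f)/2}$ for every $t\in\R$.
\end{theorem}

\begin{proof}
Let $F=e^{itY_n(f)}$ and $\varphi_n(t)=\ev F$. Note that $F\in\mathcal T$
and $|F|=1$. All error terms below are uniform for $t$ in bounded sets. We
claim that for every polynomial $g$ in $z$ and $\bar z$,
\begin{equation}\label{stein}
  \ev\bigl[Y_n(g)F\bigr]=it\,V(g,f)\,\varphi_n(t)+o(1).
\end{equation}
By linearity we may take $g=z^a\bar z^b$. Conjugating (\ref{stein}) and
replacing $t$ by $-t$ gives the same statement for $\bar g$, so we may also
assume $a\le b$.

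By the chain rule, $\partial_j^rF=u_r(z_j)F$, where
\[
  u_1=it\,\partial f,\qquad u_{r+1}=\partial u_r+u_1u_r.
\]
The $u_r$ are polynomials in $z$, $\bar z$ and $t$ that do not depend on
$n$. Since $\partial_j$ commutes with multiplication by $\bar z_j$, we may
expand (\ref{key}) by the binomial theorem. The term with no derivative is
$\ev[X_n(g)F]$, and rearranging gives
\[
  \ev\bigl[Y_n(g)F\bigr]
  =\frac{it}n\,\ev\bigl[X_n(\bar\partial g\,\partial f)F\bigr]
  -\sum_{r=2}^b\binom br\frac{(-1)^r}{n^r}\,
     \ev\bigl[X_n(z^a\bar z^{b-r}u_r)F\bigr].
\]
Each expectation in the sum is $O(n)$, by Lemma \ref{circ}(i) applied to
the coefficient of each power of $t$. So the sum is $O(1/n)$. By Lemmas
\ref{circ}(i) and \ref{green}, the random variable
$X_n(\bar\partial g\,\partial f)/n$ tends to the constant $V(g,f)$ in
$L^2$. This proves (\ref{stein}).

Now take $g=f$. We obtain
\[
  \varphi_n'(t)=i\,\ev\bigl[Y_n(f)F\bigr]=-tV(f)\varphi_n(t)+o(1).
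\]
Thus the derivative of $e^{t^2V(f)/2}\varphi_n(t)$ tends to zero uniformly
on bounded sets. Since $\varphi_n(0)=1$, the theorem follows.
\end{proof}

\section{Concentration and general test functions}\label{sec:conc}

To pass to $C^1$ functions, an upper bound on the variance is enough. It
comes from a comparison with the trace.

\begin{lemma}\label{lip}
Let $h:\CC\to\R$ be admissible, and $C^1$ in a neighborhood of $R\UU$ for
some $R>1$. With $L=\max_{R\UU}|\nabla h|$, we have
\[
  \limsup_{n\to\infty}\|Y_n(h)\|\le L\qquad\mbox{and}\qquad V(h)\le L^2.
\]
\end{lemma}

\begin{proof}
Let $\tau(z)$ be the point of $R\UU$ nearest to $z$. The map $\tau$ is
$1$-Lipschitz, so $h\circ\tau$ is $L$-Lipschitz on $\CC$. Comparing
(\ref{var}) for $h\circ\tau$ with (\ref{var}) for the function $z$ gives
\[
  \|Y_n(h\circ\tau)\|\le L\,\|Y_n(z)\|=L\,\|\tr G_n\|=L.
\]
Also $\|Y_n(h-h\circ\tau)\|\to0$ by Lemma \ref{circ}(ii). This proves the
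first bound. For the second, Parseval's identity for the derivative of
$h(e^{i\theta})$ gives
$\sum|k||\hat h(k)|^2\le\sum k^2|\hat h(k)|^2\le L^2$. Hence
$V(h)\le L^2/4+L^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $R>1$ so that $f$ is $C^1$ in a neighborhood of $R\UU$. By the $C^1$
form of the Weierstrass theorem, there are real-valued polynomials $P_m$ in
$z$ and $\bar z$ with
\[
  \ep_m:=\max_{R\UU}|\nabla(f-P_m)|\to0.
\]
(Multiply $f$ by a smooth cutoff equal to $1$ near $R\UU$, convolve with a
narrow Gaussian, and truncate the Taylor series of the resulting entire
function of $x$ and $y$.) For real $t$ we have
\[
  \bigl|\ev e^{itY_n(f)}-\ev e^{itY_n(P_m)}\bigr|\le|t|\,\|Y_n(f-P_m)\|.
\]
So Theorem \ref{poly} and Lemma \ref{lip} give, for every $m$,
\[
  \limsup_{n\to\infty}\bigl|\ev e^{itY_n(f)}-e^{-t^2V(P_m)/2}\bigr|
  \le|t|\,\ep_m.
\]
Since $\sqrt V$ is a seminorm, Lemma \ref{lip} also gives
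$|\sqrt{V(P_m)}-\sqrt{V(f)}|\le\ep_m$. Letting $m\to\infty$, we conclude
that $\ev e^{itY_n(f)}\to e^{-t^2V(f)/2}$. L\'evy's continuity theorem
finishes the proof.
\end{proof}

\end{document}
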